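\documentclass[pra,onecolumn,aps,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\nv}{\boldsymbol{\nu}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact phase diagram and nonlinear stability of the supersolid in two-dimensional Rashba spin-orbit coupled spin-1 condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground states of a homogeneous two-dimensional spin-1 Bose-Einstein condensate with Rashba coupling $k_L$ and Rabi coupling $\Omega$, and prove their stability within Gross-Pitaevskii theory. The supersolid stripe phase of this system was recently reported to be dynamically unstable. We show that it is the only ground state, up to symmetries, when $\Omega$ is below the spin-exchange energy $c_2n$, and that a plane wave is the only ground state otherwise. Both phases have real Bogoliubov spectra. They are also nonlinearly stable in the infinite plane: at all times, the squared local distance from the ground states, integrated over space, is bounded by a constant times the injected energy. This includes $\Omega=0$, where the stripes are smectic, and a weaker bound holds on the transition line. We obtain both sound velocities of the supersolid in closed form for every direction and coupling strength, together with its bending coefficient. The reported instability belongs to an excited plane wave. For that wave we derive the exact stability threshold against all two-dimensional wave vectors. It equals the numerically observed value $\Omega=k_L^2$ if and only if $c_2n\le k_L^2/2$.
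\end{abstract}

\maketitle

\section{Introduction}

Synthetic spin-orbit (SO) coupling allows the dispersion of a Bose-Einstein condensate (BEC) to be shaped in the laboratory. It has been realized along one direction~\cite{Lin}, in a plane~\cite{Wu}, and for spin-1 atoms~\cite{Campbell}. When the dispersion has several minima, the atoms can condense into a superposition of them. The resulting stripe phase breaks both gauge and translation symmetry~\cite{LiExp,Review}.

For spin-1 atoms with Rashba coupling and no Rabi term, Wang \emph{et al.}\ identified a plane wave for ferromagnetic (FM) interactions and a stripe for antiferromagnetic (AFM) interactions~\cite{Wang}. Wen \emph{et al.}\ added a perpendicular Zeeman field, using a two-wave ansatz and numerics~\cite{Wen}. Zhu, Pan, and An treated an in-plane field, which is equivalent to a Rabi term, and computed the spectrum of the FM plane wave~\cite{Zhu}. Superlattices have been found alongside stripes in self-bound condensates~\cite{Adhikari}.

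Collective excitations are better understood for one-dimensional SO coupling. There the rotons and instabilities of uniform spin-1 states have been mapped out~\cite{Yu,Sun,G24,G25}. The stripe phase of a spin-1/2 gas has two gapless bands~\cite{LiTh}, whose velocities have been obtained perturbatively~\cite{Martone} and in terms of hydrodynamic coefficients~\cite{Poli}. For spin-1/2 Rashba stripes, the smectic elasticity and the spectrum were studied in Refs.~\cite{Jian,Liao}.

The two-dimensional spin-1 problem with both Rashba and Rabi couplings was recently analyzed by Gangwar \emph{et al.}~\cite{Source}. From Bogoliubov-de Gennes (BdG) spectra along the two coordinate axes, at selected interaction strengths, they found an FM stability boundary $\Omega\approx k_L^2$. They also concluded that the AFM supersolid is generically dynamically unstable. However, all of their spectra are computed about a uniform, fully polarized state of zero momentum, and not about the supersolid.

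In this paper, we solve the stability problem of the homogeneous model at arbitrary SO and Rabi coupling. We classify all ground states without an ansatz and prove that they are linearly and nonlinearly stable, which reverses the conclusion of Ref.~\cite{Source} about the supersolid. We then compute its sound velocities exactly. We also replace the numerical boundary of Ref.~\cite{Source} by a necessary and sufficient condition that covers oblique wave vectors and both signs of the spin interaction.

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:gs} classifies its ground states. Their linear stability is shown in Sec.~\ref{sec:bdg}. Section~\ref{sec:pw} gives the stability diagram of the polarized plane waves, Sec.~\ref{sec:ss} the excitations of the supersolid, and Sec.~\ref{sec:nl} the nonlinear result. We conclude in Sec.~\ref{sec:sum}. Two longer proofs are placed in Appendices~\ref{app:ineq} and~\ref{app:rig}.

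\section{Mean-Field Model}
\label{sec:model}

We use the dimensionless Gross-Pitaevskii (GP) equation of Ref.~\cite{Source} without the trap, and write $k\equiv k_L$:
\begin{equation}
\ii\partial_t\psi=\left[H_0+c_0\rho+c_2(\psi^\dagger\mathbf F\psi)\cdot\mathbf F\right]\psi,\qquad
H_0=\tfrac12p^2+k(p_yF_x-p_xF_y)+\Omega F_x .
\label{gp}
\end{equation}
Here $\mathbf F$ are the spin-1 matrices and $\rho=\psi^\dagger\psi$. The mean density is $n>0$, and Ref.~\cite{Source} has $n=1$. We assume throughout that
\begin{equation}
k>0,\qquad \Omega\ge0,\qquad c_0>|c_2|,\qquad (c_2,\Omega)\ne(0,0).
\end{equation}
The third condition holds whenever both scattering lengths are positive, since $c_0+c_2\propto 3a_2$ and $c_0-c_2\propto2a_0+a_2$.

Define the rotated spin $\mathbf S=(F_y,-F_x,F_z)$ and use its Cartesian representation $(S_a)_{bc}=-\ii\epsilon_{abc}$. Then $\psi=(\psi_x,\psi_y,\psi_z)$ is a complex vector field, $\psi_z$ is the $m_F=0$ component, and $(\pp\cdot\mathbf S)\psi=\nabla\times\psi$ with $\partial_z=0$. The energy is
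\begin{equation}
E=\int\left[\psi^\dagger\left(\tfrac12p^2-k\,\pp\cdot\mathbf S\right)\psi-\Omega s_y+\frac{c_0}{2}\rho^2+\frac{c_2}{2}|\sv|^2\right]d\rr,
\qquad \sv=2\re\psi\times\im\psi .
\label{energy}
\end{equation}
Dot products contain no complex conjugation. The eigenvectors of $S_y$ with eigenvalues $\pm1$ and $0$ are $\ee_\pm=(\ee_z\pm\ii\ee_x)/\sqrt2$ and $\ee_y$. We will use the pointwise identities
\begin{equation}
\sv\cdot\psi=0,\qquad |\sv|^2=\rho^2-|\psi\cdot\psi|^2,\qquad
\rho-s_y=|\psi_y|^2+2|\ee_-^*\cdot\psi|^2 .
\label{ids}
\end{equation}

\section{Single-particle spectrum and exact ground states}
\label{sec:gs}

The lowest band of $H_0$ is $p^2/2-|k\pp+\Omega\ee_y|$. For every $\Omega>0$ its only global minimum is at $\pp=k\ee_y$, and for $\Omega=0$ its minima form the ring $p=k$. Zero momentum is therefore never a minimum, although it can look like one on the cut $p_y=0$.

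To include interactions, we write the energy as a sum of squares. Let
\begin{equation}
K(\psi)=\tfrac12|\nabla\times\psi-k\psi|^2+\tfrac12|\nabla\cdot\psi|^2,\qquad
m=\begin{cases}\min(n,\Omega/c_2),&c_2>0,\\ n,&c_2\le0.\end{cases}
\end{equation}
Up to a divergence, the first term of Eq.~\eqref{energy} equals $K-k^2\rho/2$. Define
\begin{equation}
w=\begin{cases}
K+\dfrac{c_0}{2}(\rho-n)^2+\dfrac{c_2}{2}|\sv-m\ee_y|^2+(\Omega-c_2m)(\rho-s_y),&c_2>0,\\[8pt]
K+\dfrac{c_0+c_2}{2}(\rho-n)^2+\dfrac{|c_2|}{2}|\psi\cdot\psi|^2+\Omega(\rho-s_y),&c_2\le0 .
\end{cases}
\label{w}
\end{equation}
By Eq.~\eqref{ids}, $w$ is a sum of squares with nonnegative coefficients. Expanding them gives, on any periodic cell,
\begin{equation}
E=\int\left[e_0+\mu(\rho-n)\right]d\rr+W,\qquad W=\int w\,d\rr\ge0,
\label{split}
\end{equation}
where
\begin{equation}
e_0=-\tfrac12k^2n+\tfrac12c_0n^2+\tfrac12c_2m^2-\Omega m,\qquad
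\mu=-\tfrac12k^2+c_0n+c_2m-\Omega .
\end{equation}
At mean density $n$ the energy per area is thus at least $e_0$, with equality exactly when $w\equiv0$. We call the fields with $w\equiv0$ ground states.

\begin{theorem}
\label{th:gs}
A field $\psi\in H^1$ has $w=0$ on a disc if and only if it coincides there with
\begin{equation}
\Phi=e^{\ii\theta}\sum_\pm\sqrt{\frac{n\pm m}{2}}\;e^{\pm\ii(k\nv\cdot\rr+\varphi)}\,\frac{\ee_z\pm\ii\,\nv\times\ee_z}{\sqrt2}.
\label{Phi}
\end{equation}
Here $\theta$ and $\varphi$ are real constants, $\nv=\ee_y$ if $\Omega>0$, and $\nv$ is any unit vector in the plane if $\Omega=0$.
\end{theorem}

\begin{proof}
The field $\Phi$ has $K=0$, $\rho=n$, and $\sv=m\nv$, so $w=0$. Conversely, $K=0$ gives
\begin{equation}
\psi=(\partial_yh/k,\,-\partial_xh/k,\,h),\qquad \nabla^2h=-k^2h .
\label{helm}
\end{equation}
Hence $\psi$ is real analytic, and it suffices to identify it on a small disc.

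\emph{Case (i): $\Omega>0$.} Equation~\eqref{w} forces $\rho=n$ and $\sv=m\ee_y$ with $m>0$. Then $\sv\cdot\psi=0$ gives $\psi_y=0$, so $h$ depends only on $y$. Therefore $\psi=\sum_\pm A_\pm e^{\pm\ii ky}\ee_\pm$ with constants $A_\pm$. The values of $\rho$ and $s_y$ fix $|A_\pm|^2=(n\pm m)/2$.

\emph{Case (ii): $\Omega=0$, $c_2>0$.} Now $|\psi\cdot\psi|=\rho=n$, so $\psi=\sqrt n\,e^{\ii\theta(\rr)}\dv(\rr)$ with a smooth real unit vector $\dv$. After the factor $e^{\ii\theta}$ is removed, the imaginary parts of the two equations $K=0$ read $\nabla\theta\times\dv=0$ and $\nabla\theta\cdot\dv=0$. Thus $\theta$ is constant, and we may take $h$ real with $|\nabla h|^2+k^2h^2=k^2n$.

Differentiating gives $(D^2h)\nabla h=-k^2h\nabla h$, where $D^2h$ is the Hessian. Since $h$ is not constant, $\nv=\nabla h/|\nabla h|$ is defined on some disc. It is an eigenvector of $D^2h$ whose eigenvalue equals the trace, so $D^2h=-k^2h\,\nv\nv^T$. It follows that $\nabla\nv=(1-\nv\nv^T)D^2h/|\nabla h|=0$. Hence $h=\sqrt n\cos(k\nv\cdot\rr+\varphi)$.

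\emph{Case (iii): $\Omega=0$, $c_2<0$.} Write $h=e^{\lambda}$ on a disc where $h\neq0$. The condition $\psi\cdot\psi=0$ gives $\nabla\lambda\cdot\nabla\lambda=-k^2$, and Eq.~\eqref{helm} then gives $\nabla^2\lambda=0$. So $(\partial_x-\ii\partial_y)\lambda$ is holomorphic, $(\partial_x+\ii\partial_y)\lambda$ is antiholomorphic, and their product is $-k^2$. Both are therefore constant, and $h$ is a single exponential. Its wave vector is real because $\rho$ is constant.
\end{proof}

We denote the set of fields \eqref{Phi} by $\MM$. There are exactly two phases. For $\Omega\ge c_2n$, which includes all FM interactions, the ground state is a plane wave of momentum $k$. For $0\le\Omega<c_2n$ it is a stripe, with component densities
\begin{equation}
\rho_0=\frac{n+\sigma\cos(2k\nv\cdot\rr+2\varphi)}{2},\qquad
\rho_{\pm1}=\frac{n-\rho_0}{2},\qquad \sigma=\sqrt{n^2-\Omega^2/c_2^2}.
\label{contrast}
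\end{equation}
The $m_F=\pm1$ components overlap and the $m_F=0$ component fills their minima. This is the pattern called a superstripe or supersolid in Ref.~\cite{Source}. We keep that name, although the total density is uniform.

The transition at $\Omega=c_2n$ is continuous and independent of $k$. Neither the zero-momentum state nor any two-dimensional superlattice is a ground state. At $\Omega=0$, Eq.~\eqref{Phi} reduces to the states of Ref.~\cite{Wang}, and $m=\Omega/c_2$ is the magnetization familiar from spinor gases without SO coupling~\cite{Stenger}.

\section{Collective excitation spectrum}
\label{sec:bdg}

Set $\psi=e^{-\ii\mu t}(\Phi+\chi)$ with $\Phi\in\MM$. By Eq.~\eqref{split}, the GP equation becomes $\ii\partial_t\chi=\delta W/\delta\chi^*$. Every square in Eq.~\eqref{w} vanishes at $\Phi$. The part $w_2$ of $w$ that is quadratic in $\chi$ is therefore the sum of the squares of the linearized expressions, and $w_2\ge0$.

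\begin{lemma}
\label{lem:zero}
Let $\Omega\ne c_2n$. If $w_2(\chi)=0$ on a disc, then $\chi$ is tangent to $\MM$ at $\Phi$. That is, $\chi$ is a real combination of an infinitesimal phase change, a translation, and (only for $\Omega=0$) a rotation.
\end{lemma}

\begin{proof}
By symmetry take $\nv=\ee_y$ and $\theta=\varphi=0$. Since $K(\chi)=0$, the field $\chi$ is analytic and is determined by $\eta=\chi_z$ through Eq.~\eqref{helm}. We follow the cases of Theorem~\ref{th:gs}.

(i) In the stripe phase $\delta\rho=0$ and $\delta\sv=0$. Linearizing $\sv\cdot\psi=0$ gives $\chi_y=0$, so $\chi=\sum_\pm\chi_\pm e^{\pm\ii ky}\ee_\pm$ with constants $\chi_\pm$. The conditions $\delta\rho=\delta s_y=0$ make both constants imaginary. In the plane-wave phase the term $\rho-s_y$ has a positive coefficient and forces $\chi_y=\chi_-=0$. Then $\delta\rho=0$ makes $\chi_+$ imaginary.

(ii) Here $\Phi=\sqrt n\,\dv$ is real, and $\delta\sv=0$ gives $\im\chi=\beta\dv$. As before, $K=0$ makes $\beta$ constant, which is a phase change. We may therefore take $\chi$ real. The condition $\delta\rho=0$ reads $\nabla h\cdot\nabla\eta+k^2h\eta=0$ with $h\propto\cos ky$, so locally $\eta=f(x)\sin ky$. Equation~\eqref{helm} gives $f''=0$. A constant $f$ is a translation and $f\propto x$ is a rotation.

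(iii) The condition $\Phi\cdot\chi=0$ reads $\partial_y\eta=\ii k\eta$, so $\eta=f(x)e^{\ii ky}$ with $f''=0$. Finally $\delta\rho=0$ makes $f$ imaginary, which leaves a phase change and a rotation.
\end{proof}

Let $X$ and $Y$ be the real and imaginary parts of the components of $\chi$ in an orthonormal spin frame, and let $Z=(X,Y)$. Define the symmetric operator $\mathcal L$ by $\int w_2\,d\rr=\langle Z,\mathcal LZ\rangle$. For Bloch waves of wave vector $\qq$ and time dependence $e^{-\ii\omega t}$, the BdG equation is
\begin{equation}
\mathcal L(\qq)Z=\omega JZ,\qquad J(X,Y)=(\ii Y,-\ii X),\qquad \mathcal L(\qq)\ge0 .
\label{bdg}
\end{equation}

\begin{theorem}
\label{th:lin}
Every ground state is dynamically and energetically stable. All BdG frequencies are real, and modes of positive norm $\langle Z,JZ\rangle$ have $\omega\ge0$. For $\Omega\ne c_2n$, the only bounded zero modes are the phase change and the translation.
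\end{theorem}

\begin{proof}
We use the standard energy argument~\cite{WuNiu}. Equation~\eqref{bdg} gives $\omega\langle Z,JZ\rangle=\langle Z,\mathcal LZ\rangle\ge0$. Since $J$ is Hermitian, both sides vanish if $\omega$ is not real. Then $\mathcal L\geq 0$ implies $\mathcal LZ=0$, so $\omega=0$, a contradiction. The last claim follows from Lemma~\ref{lem:zero}, because the rotation mode is unbounded.
\end{proof}

\section{Stability phases of the ferromagnetic plane waves}
\label{sec:pw}

We now identify the instabilities seen in Ref.~\cite{Source}. For any momentum $\pp$ and either sign of $c_2$, Eq.~\eqref{gp} has a plane-wave solution of density $n$ that is fully polarized along the effective field $k\pp+\Omega\ee_y$. If this field vanishes, any in-plane polarization may be chosen. The background of Ref.~\cite{Source}, $(1/2,-1/\sqrt2,1/2)^T$ in the $m_F$ basis, is the member with $\pp=0$. Its energy per area exceeds $e_0$ by at least $k^2n/2$.

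Put
\begin{equation}
B=|k\pp+\Omega\ee_y|,\qquad \gamma=c_2n,\qquad g=(c_0+c_2)n,\qquad \Delta=2B-2\gamma .
\end{equation}
Choose the $y$ axis along the polarization, and label the states $S_y=+1,0,-1$ by $1,2,3$, with phases that make $S_x$ real and nonnegative. The interaction energy is $\frac12(c_0+c_2)\rho^2-\frac12c_2|\psi\cdot\psi|^2$. At quadratic order, its first term gives the usual Bogoliubov coupling in state 1, and its second shifts state 3 by $-2\gamma$. The BdG equation is therefore
\begin{equation}
\begin{pmatrix}M_{\qq}+gP&gP\\ gP&M_{-\qq}+gP\end{pmatrix}\begin{pmatrix}u\\ v\end{pmatrix}
=\tilde\omega\begin{pmatrix}u\\ -v\end{pmatrix},\qquad
M_{\qq}=\begin{pmatrix}\epsilon-kq_y&-\tau&0\\ -\tau&\epsilon+B&-\tau\\ 0&-\tau&\epsilon+kq_y+\Delta\end{pmatrix},
\label{pwbdg}
\end{equation}
where $\tilde\omega=\omega-\pp\cdot\qq$, $\epsilon=q^2/2$, $\tau=kq_x/\sqrt2$, and $P=\mathrm{diag}(1,0,0)$.

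For $\pp=0$ and $q_x=0$, one branch is $\omega=q_y^2/2+kq_y+2\Omega-2\gamma$. With $k=4$ and $\gamma=-2.5$ it touches zero at $\Omega=1.5$. With $k=2$, $\gamma=2.5$, and $\Omega=0$ it equals $-5.95$ at $q_y=-3.45$. Both values are reported in Ref.~\cite{Source}, the second in the discussion of the supersolid.

\begin{theorem}
\label{th:pw}
The frequencies of Eq.~\eqref{pwbdg} are real for all $\qq\in\mathbb R^2$ if and only if $B\ge B_c$, where
\begin{equation}
B_c=\begin{cases}
k^2,& c_2n\le k^2/2,\\
k^2+\left(\sqrt{2c_2n}-k\right)^2,& k^2/2\le c_2n\le2k^2,\\
c_2n,& c_2n\ge2k^2 .
\end{cases}
\label{Bc}
\end{equation}
In particular, the zero-momentum state is dynamically stable exactly when $\Omega\ge B_c$.
\end{theorem}

\begin{proof}
\emph{Instability for $B<B_c$.} Take $q_y=0$. We first show that $M=M_{\qq}$ has a negative eigenvalue for some $q_x>0$. If $B<k^2$, the upper $2\times2$ minor $\epsilon(\epsilon+B-k^2)$ is negative at small $q_x$. If $B<\gamma$, the entry $\epsilon+\Delta$ is negative at small $q_x$.

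In the remaining range, $\zeta=\sqrt{2\gamma}/k-1$ lies in $(0,1)$. At $B=B_c$ and $\epsilon=k^2\zeta(1-\zeta)$, the matrix $M$ annihilates $(1,\sqrt{\zeta(1-\zeta)},\zeta)^T$. Lowering $B$ makes the expectation value of $M$ in this vector negative.

Let $q_*<\infty$ be the supremum of the $q_x$ at which $M$ has a negative eigenvalue. At $q_*$ the matrix is nonnegative and singular. It is tridiagonal with $\tau\ne0$, so its zero eigenvalue is simple and its null vector has a nonzero first component. Hence $M+2gP>0$ near $q_*$, while $\det M<0$ at points arbitrarily close to $q_*$.

With $f_\pm=u\pm\mathrm{diag}(1,-1,1)\,v$, Eq.~\eqref{pwbdg} becomes $(M+2gP)f_+=\tilde\omega f_-$ and $Mf_-=\tilde\omega f_+$. The values of $\tilde\omega^2$ are thus the eigenvalues of the real matrix $M(M+2gP)$. At the points just found its determinant is negative, so one $\tilde\omega^2$ is negative.

\emph{Stability for $B\ge B_c$.} Let $Q$ be the quadratic form of the Hermitian matrix on the left of Eq.~\eqref{pwbdg}. A nonreal frequency requires $|u|=|v|$ and $Q=0$. For $|u|=|v|=1$,
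\begin{equation}
Q=q^2-k\,\qq\cdot(u^\dagger\mathbf Su-v^\dagger\mathbf Sv)+B(|u_2|^2+|v_2|^2)+\Delta(|u_3|^2+|v_3|^2)+g|u_1+v_1|^2 .
\end{equation}
Put $a_j=|u_j|$ and define
\begin{equation}
N=a_2^2+2a_3^2,\qquad \mathcal R=Ba_2^2+\Delta a_3^2-k^2a_2^2(a_1+a_3)^2 .
\end{equation}
Primes denote the same quantities for $v$. We have $u^\dagger S_yu=1-N$ and $|u^\dagger S_xu|\le\sqrt2\,a_2(a_1+a_3)$. Minimizing $Q$ over $\qq$, and applying $(\alpha-\beta)^2\le2\alpha^2+2\beta^2$ to the $x$ components, gives
\begin{equation}
Q\ge G\equiv\mathcal R+\mathcal R'+g(a_1-a_1')^2-\frac{k^2}{4}(N-N')^2 .
\label{G}
\end{equation}
Appendix~\ref{app:ineq} shows that $G\ge0$ at $B=B_c$. Therefore $Q\ge(B-B_c)(N+N')$.

For $B>B_c$, the equation $Q=0$ forces $N=N'=0$, and in that case $Q\ge q^2$. So the frequencies are real for all $\qq\ne0$. The cases $\qq=0$ and $B=B_c$ follow by continuity of the eigenvalues.
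\end{proof}

The unstable momenta form an open disc of radius $B_c/k$ centered at $-(\Omega/k)\ee_y$. For FM interactions the line $\Omega=k_L^2$ of Ref.~\cite{Source} is thus exact, and no oblique mode becomes unstable earlier. For $c_2n>k^2/2$ the boundary lies strictly higher. In either case it is the stability limit of an excited state and does not mark a ground-state transition.

\section{Collective excitations of the antiferromagnetic supersolid}
\label{sec:ss}

Let $0\le\Omega<c_2n$, $\nv=\ee_y$, and $\theta=\varphi=0$. Introduce the rotating frame $\dv=\cos ky\,\ee_z-\sin ky\,\ee_x$, $\dv'=\ee_y\times\dv$, and write
\begin{equation}
\Phi+\chi=(\sqrt{n_s}+b_s)\,\dv+(\sqrt{n_a}+b_a)\,\ii\dv'+b_0\ee_y,\qquad n_{s,a}=\frac{n\pm\sigma}{2},\qquad b_j=X_j+\ii Y_j .
\end{equation}
The operator associated with $K$ is $\frac12p_x^2+\frac12(p_y-kS_y)^2+\frac12k^2(1-S_y^2)-kp_xS_x$. Here $p_y-kS_y$ annihilates $\dv$ and $\dv'$, and the last term contributes $2k\re(\chi_y^*\partial_x\chi_z)$. The linearized densities are
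\begin{equation}
\delta\rho=2(\sqrt{n_s}X_s+\sqrt{n_a}X_a),\qquad
\delta\sv=2(\sqrt{n_a}X_s+\sqrt{n_s}X_a)\ee_y-2\sqrt{n_a}X_0\dv-2\sqrt{n_s}Y_0\dv' .
\end{equation}
Up to a divergence, we obtain
\begin{align}
w_2={}&\tfrac12\sum_j|\nabla b_j|^2+2\sum_{i,j=s,a}\hat g_{ij}X_iX_j+\left(\tfrac12k^2+2c_2n_a\right)X_0^2+\left(\tfrac12k^2+2c_2n_s\right)Y_0^2\notag\\
&+2kX_0\,\partial_x(X_s\cos ky-Y_a\sin ky)+2kY_0\,\partial_x(Y_s\cos ky+X_a\sin ky),
\label{w2}
\end{align}
with
\begin{equation}
\hat g=\begin{pmatrix}c_0n_s+c_2n_a&(c_0+c_2)m/2\\ (c_0+c_2)m/2&c_0n_a+c_2n_s\end{pmatrix},\qquad \det\hat g=c_0c_2\sigma^2 .
\end{equation}
The Bloch waves have $|q_y|\le k$. Apart from the factor $e^{\ii\qq\cdot\rr}$, their $s$ and $a$ components are periodic under $y\to y+\pi/k$, and their $0$ components are antiperiodic.

\subsection{Propagation normal to the stripes}

For $q_x=0$ the second line of Eq.~\eqref{w2} vanishes and the coefficients are constant. In the extended zone, with $\epsilon=q_y^2/2$, the complete spectrum is
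\begin{equation}
\omega_\pm^2=\epsilon\left[\epsilon+(c_0+c_2)n\pm\sqrt{(c_0-c_2)^2n^2+4c_0c_2m^2}\right],\qquad
\omega_0^2=\left(\epsilon+\tfrac12k^2+c_2n\right)^2-c_2^2\sigma^2 .
\label{axis}
\end{equation}
Together with Theorem~\ref{th:lin}, this shows that exactly two bands are gapless and that they vanish only at $\qq=0$.

\subsection{Sound velocities in an arbitrary direction}

\begin{theorem}
\label{th:sound}
Let $\qq=q(\sin\vartheta,\cos\vartheta)$. As $q\to0$, the gapless bands satisfy $\omega_\pm/q\to v_\pm$, where
\begin{equation}
v_\pm^2=\tfrac12\left[\Lambda\pm\sqrt{\Lambda^2-4c_0c_2\sigma^2T_sT_a}\right],\qquad
\Lambda=\hat g_{ss}T_s+\hat g_{aa}T_a,\qquad
T_j=\frac{k^2\cos^2\vartheta+2c_2n_j}{k^2+2c_2n_j}.
\label{sound}
\end{equation}
Both velocities are positive, except that $v_-=0$ for $\Omega=0$ and propagation along the stripes. In that case
\begin{equation}
\omega_-(q_x,0)=\sqrt{c_2n\kappa}\;q_x^2+O(q_x^4),\qquad
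\kappa=\frac{2k^2+3c_0n}{8k^2(k^2+c_0n)} .
\label{bend}
\end{equation}
\end{theorem}

\begin{proof}
Let $\Pi$ project onto the $y$-independent parts of $X_s,X_a,Y_s,Y_a$. It commutes with $J$ and with the operator defined by the first line of Eq.~\eqref{w2}. On the complement, $\mathcal L(0)\ge k^2/2$. For small $q$ and $\omega$, the complement can therefore be eliminated from Eq.~\eqref{bdg} by a convergent Neumann series. This leaves a $4\times4$ Schur complement that is analytic in $(\qq,\omega)$. The eliminated part contributes $O(q_x^2)$, because the coupling is proportional to $q_x$.

To leading order, its contribution to the $Y$ block is found by minimizing Eq.~\eqref{w2} over $b_0$. The field $Y_s$ drives only $Y_0=A\cos ky$. The $y$-averaged energy of this harmonic and its minimum are
\begin{equation}
\tfrac12(k^2+2c_2n_s)A^2+kA\,\partial_xY_s\ \ge\ -\frac{k^2(\partial_xY_s)^2}{2(k^2+2c_2n_s)} .
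\end{equation}
Similarly, $Y_a$ drives only $X_0\propto\sin ky$, with the same minimum after $s\to a$. Adding $\frac12|\nabla Y_j|^2$, the $Y$ block is $\frac12q^2T+O(q^3+q^2|\omega|)$, where $T=\mathrm{diag}(T_s,T_a)$.

Put $\omega=vq$ and divide the $Y$ rows and columns by $q$. As $q\to0$, the Schur complement tends, locally uniformly in $v$, to
\begin{equation}
\begin{pmatrix}2\hat g&-\ii v\\ \ii v&T/2\end{pmatrix}.
\end{equation}
Its determinant is $\det(\hat gT-v^2)$. Convergence of the zeros gives Eq.~\eqref{sound}.

Now let $\Omega=0$, so that $n_a=0$, and take $q_y=0$. The reflection $y\to-y$, combined with $b_a\to-b_a$, is then a symmetry of Eq.~\eqref{w2}. It separates $(X_a,Y_a)$ from $(X_s,Y_s)$ in the Schur complement.

We need the static $Y_a$ entry through order $q_x^4$. Each application of the coupling brings a factor $q_x$ and changes the harmonic in $y$ by one. To this order it suffices to take
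\begin{equation}
Y_a=A_0+A_2\cos2ky,\qquad X_0=A_1\sin ky,\qquad X_s=\tilde A_2\sin2ky,
\end{equation}
with $A_1=O(q_x)$ and $A_2,\tilde A_2=O(q_x^2)$. With primes for $x$ derivatives, the averaged energy is
\begin{equation}
\tfrac12(A_0'-kA_1)^2+\tfrac14A_1'^2+k^2A_2^2+(k^2+c_0n)\tilde A_2^2-\tfrac12kA_1'(A_2+\tilde A_2)+O(q_x^6).
\end{equation}
Minimizing over $A_2$ and $\tilde A_2$ changes the coefficient of $A_1'^2$ to
\begin{equation}
\frac14-\frac1{16}-\frac{k^2}{16(k^2+c_0n)}=\frac{\kappa k^2}{2}.
\end{equation}
Then $A_1=A_0'/k+O(q_x^3)$, and the static entry is $\frac12\kappa q_x^4+O(q_x^6)$.

At $n_a=0$, the operator $\mathcal L$ does not mix $(X_s,Y_a,X_0)$ with $(Y_s,X_a,Y_0)$, while $J$ exchanges these sets. The diagonal entries of the remaining $2\times2$ block are therefore even in $\omega$, and the off-diagonal entries are odd. Its determinant vanishes when
\begin{equation}
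\left[2c_2n+O(q_x^2)\right]\left[\tfrac12\kappa q_x^4+O(q_x^6+q_x^2\omega^2)\right]=\omega^2\left[1+O(q_x^2)\right],
\end{equation}
which gives Eq.~\eqref{bend}.
\end{proof}

Two limits check these formulas. As $\Omega\to c_2n$, we find $v_-\to0$ and $v_+^2\to(c_0+c_2)n(k^2\cos^2\vartheta+\Omega)/(k^2+\Omega)$. This is the plane-wave velocity underlying Eq.~(11) of Ref.~\cite{Zhu}. As $c_0\to\infty$, we find $\kappa k^2\to3/8$, the known factor in the bending modulus of a cholesteric helix~\cite{Lubensky}.

\section{Nonlinear dynamics}
\label{sec:nl}

A real spectrum does not exclude a slow nonlinear breakup of the stripes. Nor does energy minimization directly give stability in the infinite plane, where the spectrum is gapless and the stripes can bend at very little cost. We therefore measure order locally. Let $D_R(\rr)$ be the disc of radius $R$ about $\rr$, and define
\begin{equation}
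\delta_R(\psi;\rr)=\min_{\Phi\in\MM}\|\psi-\Phi\|_{H^1(D_R(\rr))}.
\end{equation}
The radius is arbitrary and may span many stripe periods. The phase and position of the best-fitting stripe, and its direction if $\Omega=0$, may depend on $\rr$.

\begin{theorem}
\label{th:nl}
Let $\psi(0)=\Phi+\chi_0$, with $\Phi\in\MM$ and $\chi_0\in H^2(\mathbb R^2)$ of any size. The solution of Eq.~\eqref{gp} exists for all times and conserves $W$. If $\Omega\ne c_2n$, then for all $t$
\begin{equation}
\sup_{\rr}\delta_R(\psi(t);\rr)^2+\int_{\mathbb R^2}\delta_R(\psi(t);\rr)^2\,d\rr\le C\,W[\psi(0)]\le C'\left(\|\chi_0\|_{H^1}^2+\|\chi_0\|_{H^1}^4\right).
\label{stab}
\end{equation}
The constants depend only on $R,k,\Omega,c_0,c_2$, and $n$. If $\Omega=c_2n$, it remains true that $\sup_{t,\rr}\delta_R\to0$ as $W[\psi(0)]\to0$.
\end{theorem}

The proof is given in Appendix~\ref{app:rig}. Its main step is a static inequality, valid for every field, that bounds the distance from $\MM$ by the excess energy. The form of this inequality is modeled on geometric rigidity estimates in elasticity~\cite{FJM}.

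Equation~\eqref{stab} has two consequences. After a weak disturbance, the condensate stays close to a perfect, phase-coherent stripe in every disc, forever. After a disturbance of any strength, the region where $\delta_R>\delta$ never has area larger than $CW/\delta^2$. A finite injection of energy therefore cannot fragment the bulk supersolid.

\section{Summary and Conclusions}
\label{sec:sum}

We have shown that the homogeneous Rashba and Rabi coupled spin-1 condensate has two ground-state phases, separated by a continuous transition at $\Omega=c_2n$. The supersolid occupies the whole range $0\le\Omega<c_2n$. It is energetically, dynamically, and nonlinearly stable at every SO coupling strength. Its contrast, sound velocities, and bending coefficient are given by Eqs.~\eqref{contrast}, \eqref{sound}, and \eqref{bend}. The contrast is accessible to spin-resolved imaging, and the gapless bands to Bragg spectroscopy.

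The complex frequencies of Ref.~\cite{Source} belong to the polarized zero-momentum state, which is never a ground state. Its exact stability boundary is Eq.~\eqref{Bc}.

These results concern the zero-temperature mean-field theory of the homogeneous gas. They do not describe the trapped simulations of Ref.~\cite{Source}. Halving the trap strength there injects a finite energy per atom, so the resulting patterns do not test stability against small perturbations. The constant $C$ in Eq.~\eqref{stab} is obtained by compactness and is not explicit. Its value, and the effects of thermal and quantum fluctuations, are left for future work.

\appendix

\section{Positivity of the BdG quadratic form}
\label{app:ineq}

We prove that $G\ge0$ in Eq.~\eqref{G} at $B=B_c$. Use units with $k=1$. The vectors $a$ and $a'$ are unit vectors with nonnegative entries. Regard $(B,\Delta,g)$ as independent parameters, and call a triple admissible if $G\ge0$ for all $a,a'$. Since $G$ is affine and nondecreasing in these parameters, admissibility is preserved by convex combinations and by increasing any entry.

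\paragraph{The triple $(1,2,0)$.} The spinor $a$ has mean spin components $\sqrt2\,a_2(a_1+a_3)$ and $1-N$, so $2a_2^2(a_1+a_3)^2+(1-N)^2\le1$. Hence $\mathcal R=N-a_2^2(a_1+a_3)^2\ge N^2/2$, and
\begin{equation}
G\ge\tfrac12(N^2+N'^2)-\tfrac14(N-N')^2\ge0 .
\end{equation}

\paragraph{The triples $(1+\zeta^2,(1-\zeta)^2,(1+\zeta)^2)$ with $0\le\zeta\le1$.} Define $\Gamma=1-a_1^2=a_2^2+a_3^2$ and
\begin{equation}
r_1=\zeta a_2^2-(1-\zeta)a_3^2,\qquad r_2=a_2(\zeta a_1-a_3),\qquad r_3=a_2^2-(1-\zeta)a_1a_3 .
\end{equation}
Expansion, using $|a|=1$, gives the three identities
\begin{gather}
\mathcal R=\zeta^2a_2^2+(1-\zeta)^2a_3^2+a_2^4-2a_1a_2^2a_3=r_1^2+r_2^2+r_3^2,\\
a_1r_1=a_2r_2+a_3r_3,\qquad N=(1+\zeta)\Gamma-r_1 .
\end{gather}
The second implies $a_1^2r_1^2\le\Gamma(r_2^2+r_3^2)$. Adding $\Gamma r_1^2$ to both sides gives $r_1^2\le\Gamma\mathcal R$. The third identity then yields
\begin{equation}
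|N-N'|\le(1+\zeta)|a_1-a_1'|(a_1+a_1')+\sqrt{\Gamma\mathcal R}+\sqrt{\Gamma'\mathcal R'} .
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
(N-N')^2\le\left[(a_1+a_1')^2+\Gamma+\Gamma'\right]\left[(1+\zeta)^2(a_1-a_1')^2+\mathcal R+\mathcal R'\right].
\end{equation}
The first bracket equals $2+2a_1a_1'\le4$. Hence $G\ge0$.

\paragraph{The physical triple.} This is $(B_c,2B_c-2\gamma,g)$, and $c_0>|c_2|$ gives $g>\max(0,2\gamma)$. In each range of $\gamma$ it is entrywise at least as large as an admissible triple:
\begin{itemize}
\item for $\gamma\le0$, use $(1,2,0)$;
\item for $0\le\gamma\le1/2$, use $(1-2\gamma)(1,2,0)+2\gamma(1,1,1)$, where $(1,1,1)$ is the case $\zeta=0$;
\item for $1/2\le\gamma\le2$, use $\zeta=\sqrt{2\gamma}-1$;
\item for $\gamma\ge2$, use $(2,0,4)$, the case $\zeta=1$.
\end{itemize}
This completes the proof of Theorem~\ref{th:pw}.

\section{Proof of nonlinear stability}
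\label{app:rig}

Here $C$ denotes constants that depend only on $R$ and the model parameters, and $D_R=D_R(0)$. We use two preliminary facts.

First, $\int|\nabla\chi|^2=\int(|\nabla\times\chi|^2+|\nabla\cdot\chi|^2)$ for fields in $H^1(\mathbb R^2)$. Applying this to $\chi$ multiplied by a cutoff function gives
\begin{equation}
\|\chi\|_{H^1(D_R)}^2\le C\int_{D_{2R}}\left[K(\chi)+|\chi|^2\right]d\rr .
\label{int}
\end{equation}
For $\Phi\in\MM$ we have $K(\psi-\Phi)=K(\psi)\le w(\psi)$.

Second, $\MM$ is translation invariant and is a compact smooth manifold, parametrized by at most three angles. Its elements and tangent vectors are analytic, so restriction to any disc $D$ embeds $\MM$ smoothly in $H^1(D)$. Any two smooth embeddings of a compact manifold give comparable distances. Thus, for fixed discs $D$ and $D'$,
\begin{equation}
\|\Phi-\Phi'\|_{H^1(D)}\le C_{D,D'}\|\Phi-\Phi'\|_{H^1(D')},\qquad \Phi,\Phi'\in\MM .
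\label{equiv}
\end{equation}

\paragraph{Compactness.} Suppose that $\int_{D_{2R}}w(\psi_j)\to0$ and that $\psi_j$ is bounded in $H^1(D_{2R})$. Every subsequence has a further subsequence that converges weakly in $H^1$ and strongly in $L^4$. By lower semicontinuity the limit has $w=0$, so it belongs to $\MM$ by Theorem~\ref{th:gs}. Equation~\eqref{int} then gives $\delta_R(\psi_j;0)\to0$.

\paragraph{Local estimate.} Let $\Omega\ne c_2n$. We claim that for every $\alpha>0$ there is a constant $C_\alpha$ such that, for all $\psi\in H^1(D_{2R})$,
\begin{equation}
\delta_R(\psi;0)^2\le C_\alpha\int_{D_{2R}}w\,d\rr+\alpha\,\delta_{2R}(\psi;0)^2 .
\label{loc}
\end{equation}
If not, there are fields $\psi_j$ with
\begin{equation}
\delta_R(\psi_j;0)^2>jW_j+\alpha d_j^2,\qquad W_j=\int_{D_{2R}}w(\psi_j)\,d\rr,\qquad d_j=\delta_{2R}(\psi_j;0).
\label{contra}
\end{equation}
Since $w$ controls $(\rho-n)^2$, Eq.~\eqref{int} gives $\delta_R^2\le C(1+W_j)$. It follows from Eq.~\eqref{contra} that $W_j\to0$ and that $d_j$ is bounded. The compactness step gives $\delta_R\to0$, and so $d_j\to0$. Also $d_j\ge\delta_R>0$, so $W_j/d_j^2<1/j$.

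Let $\Phi_j\in\MM$ attain the distance $d_j$, and set $\chi_j=(\psi_j-\Phi_j)/d_j$. In $H^1(D_{2R})$, with its real inner product, $\chi_j$ is a unit vector orthogonal to the tangent space of $\MM$ at $\Phi_j$. Along a subsequence, $\Phi_j\to\Phi$ and $\chi_j\to\chi$ weakly in $H^1$ and strongly in $L^4$. The limit $\chi$ is orthogonal to the tangent space at $\Phi$.

Each expression that is squared in Eq.~\eqref{w} is either linear in $(\psi,\nabla\psi)$ or a quadratic polynomial in $(\psi,\psi^*)$, and it vanishes at $\Phi_j$. Evaluated at $\psi_j$ and divided by $d_j$, it equals its linearization applied to $\chi_j$, plus $O(d_j|\chi_j|^2)$. The remainder tends to zero in $L^2$. Since $W_j/d_j^2\to0$, we conclude that $w_2(\chi)=0$.

By Lemma~\ref{lem:zero}, $\chi$ is tangent to $\MM$, and hence $\chi=0$. Equation~\eqref{int} now gives $\|\chi_j\|_{H^1(D_R)}\to0$. This contradicts $\|\chi_j\|_{H^1(D_R)}^2\ge\delta_R^2/d_j^2>\alpha$ and proves Eq.~\eqref{loc}.

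\paragraph{From discs to the plane.} Cover $D_{2R}$ by discs $D_R(\rr_l)$, $l=1,\dots,L$, with $\rr_1=0$ and $|\rr_l|\le3R/2$. Let $\Phi_l$ be a best fit to $\psi$ on $D_R(\rr_l)$. Each of these discs shares a smaller disc with $D_R$. On it, $\|\Phi_l-\Phi_1\|_{H^1}\le\delta_R(\psi;\rr_l)+\delta_R(\psi;0)$. By Eq.~\eqref{equiv}, the same bound holds on $D_R(\rr_l)$ up to a constant. Using $\Phi_1$ as a competitor on $D_{2R}$ gives
\begin{equation}
\delta_{2R}(\psi;0)^2\le C_1\sum_{l=1}^L\delta_R(\psi;\rr_l)^2 .
\label{dbl}
\end{equation}
By translation invariance, Eqs.~\eqref{loc} and \eqref{dbl} hold about every center with the same constants.

For $\psi\in\Phi+H^1(\mathbb R^2)$, the integral $I_R=\int\delta_R^2\,d\rr$ is finite, since it is at most $\pi R^2\|\psi-\Phi\|_{H^1}^2$. Integrating the two inequalities over the center gives
\begin{equation}
I_{2R}\le C_1LI_R,\qquad I_R\le4\pi R^2C_\alpha W+\alpha C_1LI_R .
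\end{equation}
The choice $\alpha=1/(2C_1L)$ yields $I_R\le CW$. Moreover, $D_R(\rr)\subset D_{2R}(\rr')$ whenever $|\rr'-\rr|\le R$, so $\pi R^2\delta_R(\psi;\rr)^2\le I_{2R}\le CW$. This is the first inequality of Eq.~\eqref{stab} for a fixed field. The second follows from Eq.~\eqref{w} and the embedding $H^1\subset L^4$.

For $\Omega=c_2n$, take any fields with $W[\psi_j]\to0$ and any centers, and translate the centers to the origin. The term $(\rho-n)^2$, together with Eq.~\eqref{int} at radius $2R$, bounds the fields in $H^1(D_{2R})$. The compactness step gives $\delta_R\to0$.

\paragraph{Global existence and conservation.} Let $U[\psi]=c_0\rho+c_2\sv\cdot\mathbf S$. The perturbation $\chi=e^{\ii\mu t}\psi-\Phi$ obeys
\begin{equation}
\ii\partial_t\chi=\left(H_0-\mu+U[\Phi+\chi]\right)\chi+\left(U[\Phi+\chi]-U[\Phi]\right)\Phi .
\label{chi}
\end{equation}
The group $e^{-\ii H_0t}$ is unitary on $H^2(\mathbb R^2)$, this space is an algebra, and $\Phi$ has bounded derivatives. The contraction principle gives a unique local solution, which continues as long as its $H^2$ norm stays finite. Equation~\eqref{chi} is $\ii\partial_t\chi=\delta W/\delta\chi^*$, so this solution conserves $W$.

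The first operator on the right of Eq.~\eqref{chi} is Hermitian. The last term is bounded by $C(|\chi|+|\chi|^2)$, and $|\chi|^2\le|\rho-n|+2\sqrt n\,|\chi|$. Hence
\begin{equation}
\frac{d}{dt}\|\chi\|_{L^2}^2\le C\left(\|\chi\|_{L^2}^2+W\right),\qquad
\|\nabla\chi\|_{L^2}^2\le C\left(\|\chi\|_{L^2}^2+W\right),
\end{equation}
where the second bound follows from $K(\chi)\le w$. The $H^1$ norm is thus bounded on finite time intervals.

The terms containing $U$ have $H^2$ norm at most $C(1+\|\chi\|_\infty^2)\|\chi\|_{H^2}$. The Brezis-Gallou\"et inequality~\cite{BG} states that
\begin{equation}
\|\chi\|_\infty^2\le C\left(1+\|\chi\|_{H^1}^2\right)\ln\left(e+\|\chi\|_{H^2}\right).
\end{equation}
As in Ref.~\cite{BG}, Duhamel's formula and Gronwall's inequality then bound the $H^2$ norm on every finite interval. The solution is therefore global. Applying the static estimate at each time, with $W$ conserved, proves Theorem~\ref{th:nl}.

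\end{document}
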